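# A short proof of the Cartan calculus in tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aintablian and Blohmann proved that, in a cartesian tangent category with scalar multiplication by a ring object $R$, the vector fields on any object $X$ form a Lie–Rinehart algebra, so that $X$ carries a Cartan calculus. We give a proof in which the Leibniz rule is the only geometric computation. Applied on $X\times R$, it turns differentiation of functions on $X$ into a Lie bracket, and the derivation and commutator identities follow formally. This removes the structure theory of tangent groups and tangent-stable modules from the proof.

## 1. Introduction

**Known results.** Tangent categories and their bracket of vector fields are due to Rosický [Ro] and were developed by Cockett and Cruttwell [CC14]. The Jacobi identity is proved in [CC15]. Aintablian and Blohmann added a scalar multiplication. They proved that $TX\to X$ is then an abstract Lie algebroid and that $X$ carries a Cartan calculus [AB26, Theorems 6.12 and 6.13]. The sequel [Bl] builds on this to treat cubical forms. I know of no other proof of their theorem.

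The longest part of their proof shows that vector fields act on functions as a Lie algebra of derivations [AB26, §§4.2–4.4 and 5.2]. It passes through:

- the trivialization and semidirect product decomposition of the tangent group of a group object;
- the differential object identities for tangent-stable modules;
- a splitting $T^2R\cong R^4$, with formulas for the flip, lift, addition and subtraction;
- the derivative of a module action and the product rule for $R$.

The Leibniz rule is then proved separately.

**What is new.** None of these four steps is needed. A function $f$ on $X$ is determined by the vector field $f\partial$ on $X\times R$, where $\partial$ is the unit vector field along $R$. The Leibniz rule on $X\times R$ gives
$$[v\times 0,\ f\partial]=(v\cdot f)\,\partial ,$$
so the identities for $v\cdot f$ become identities for the bracket. We use no lemma of [AB26]. The only theorem on tangent categories that we import is the Fact in §2. It does not involve $R$, and [AB26] imports it too.

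**Credit.** It is classical that the Leibniz rule and the Jacobi identity force the anchor identities when the module is faithful; see Herz [He], Kosmann-Schwarzbach and Magri [KM, §6.1], and Grabowski [Gr]. That argument is not directly available in tangent categories (compare [AB25, §1]). For example, on $\operatorname{Spec}\mathbb Q[x]/(x^2)$ the function $x$ annihilates the module of vector fields. Passing to $X\times R$ removes this obstacle. The computation in §3 is a condensed form of that in [AB26, §5.3]. The algebra in §5 is classical [HS, Ri]. It is quoted as standard in [AB26], and we prove it for completeness.

The proof occupies §§3–5. The independent §6 shows that the statement needs care in characteristic 2.

## 2. Definitions and statement

### Tangent categories

A *cartesian tangent category* (with negatives) is a category with finite products, a functor $T$ preserving them, and natural maps
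$$\pi:TX\to X,\quad 0:X\to TX,\quad +:T_2X\to TX,\quad \lambda:TX\to T^2X,\quad \tau:T^2X\to T^2X .$$
Here $T_nX$ is the $n$-th fibre power of $\pi$. A subscript $T$ will denote the component at $TX$. The axioms are as follows.

- **(T1)** The fibre powers exist and are preserved by $T$, and $(\pi,0,+)$ is a bundle of abelian groups.
- **(T2)** $\tau^2=\mathrm{id}$, and $\tau$ is a morphism of bundles of groups over $TX$ from $(T\pi,T0,T{+})$ to $(\pi_T,0_T,+_T)$.
- **(T3)** $\lambda$ is an additive bundle map from $\pi$ to $\pi_T$ covering $0$, and $\tau\lambda=\lambda$. It is the pullback of $(0,0):X\to T_2X$ along $(\pi_T,T\pi)$.
- **(T4)** $T\lambda\circ\lambda=\lambda_T\circ\lambda$, $\ T\tau\circ\tau_T\circ T\lambda=\lambda_T\circ\tau$, and $T\tau\circ\tau_T\circ T\tau=\tau_T\circ T\tau\circ\tau_T$.

Let $R$ be a commutative ring object. Let $\kappa:R\times TX\to TX$ be a natural map making each tangent bundle a bundle of $R$-modules. We write $ra=\kappa(r,a)$.

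### Elements

We write $x\in X$ for a morphism $x:Z\to X$, with $Z$ arbitrary, and $\varphi(x)$ for $\varphi\circ x$. Equations between elements are therefore equations between morphisms. The set
$$T_xX=\{a\in TX:\pi(a)=x\}$$
is a $\operatorname{Hom}(Z,R)$-module, with zero $0_x$. Sums and scalar multiples in $T^2X$ are always taken in the modules $T_a(TX)$.

Naturality has two immediate consequences, which we use throughout.

1. Every tangent map $T\varphi:T_xX\to T_{\varphi(x)}Y$ is linear.
2. Use the projections to write elements of $T^n(X\times Y)$ and of $T(T_2X)$ as pairs. Then $T(\varphi,\psi)=(T\varphi,T\psi)$, and the structure maps of $X\times Y$ and $T_2X$ act componentwise.

### The bracket

For $a,b\in T_xX$ put
$$\ell(a,b)=\tau\big(T0(a)+\lambda(b)\big)\in T_a(TX).$$
This is the map $\lambda_2$ of [AB26]. By (T2) and $\tau\lambda=\lambda$, we also have $\ell(a,b)=(T{+})(0_a,\lambda(b))$. Since $\lambda$ and the tangent map $T{+}$ are additive, $\ell(a,b)$ is additive in $b$.

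Let $\mathcal O=\operatorname{Hom}(X,R)$. Let $\mathcal X$ be the $\mathcal O$-module of vector fields on $X$, that is, $T_xX$ for $x=\mathrm{id}_X$.

**Fact** ([CC14, §3.4], [CC15]). *For vector fields $v,w$ on any object of a tangent category with negatives, there is a unique vector field $[v,w]$ such that*
$$Tw(v)=\tau\big(Tv(w)\big)+\ell(w,[v,w]). \tag{1}$$
*This bracket is biadditive and skew-symmetric, and it satisfies the Jacobi identity.*

### Scalar multiplication

The ring $R$ is *tangent-stable* if its tangent fibre at zero admits an isomorphism of $R$-modules $\theta:T_0R\to R$. Let $\sigma:R\times R\to R$ be the addition. Translation to the origin defines a map $\eta:TR\to R$,
$$\eta(\xi)=\theta\big(T\sigma(0_{-r},\xi)\big)\qquad(\xi\in T_rR).$$
It is linear on each $T_rR$, being a composite of linear maps.

Following [AB26, §4.4], we call $\kappa$ a *scalar multiplication* if $R$ is tangent-stable and the following hold for all $r\in R$, $\xi\in T_rR$, $a\in TX$ and $\Xi\in T^2X$:

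- **(S1)** $\lambda(ra)=r\,\lambda(a)$;
- **(S2)** $T\kappa(\xi,0_a)=\ell\big(ra,\eta(\xi)a\big)$;
- **(S3)** $T\kappa\big(0_r,\tau(\Xi)\big)=\tau(r\,\Xi)$.

For $v\in\mathcal X$ and $f\in\mathcal O$, put $v\cdot f=\eta(Tf(v))$.

### Forms

Let $\Omega^n$ be the module of skew-symmetric $\mathcal O$-multilinear maps $\mathcal X^n\to\mathcal O$. The product $\wedge$ is the usual signed sum over shuffles. (The factor $1/(p+q)!$ in the product formula of [AB26] must be replaced by this normalization for contractions to be derivations.) Put $\iota_v\omega=\omega(v,-,\dots,-)$ and
$$
\begin{aligned}
(d\omega)(v_0,\dots,v_n)={}&\sum_i(-1)^i\,v_i\cdot\omega(\dots,\widehat{v_i},\dots)\\
&+\sum_{i<j}(-1)^{i+j}\,\omega([v_i,v_j],\dots,\widehat{v_i},\dots,\widehat{v_j},\dots).
\end{aligned}\tag{2}
$$
Brackets of operators are graded commutators.

**Theorem.** *Let $X$ be an object of a cartesian tangent category with scalar $R$-multiplication. The following hold for all $v,w\in\mathcal X$ and $f,g\in\mathcal O$.*

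**(a)** *The Leibniz rule: $[v,fw]=(v\cdot f)w+f[v,w]$.*

**(b)** *The function $v\cdot f$ is $\mathcal O$-linear in $v$ and additive in $f$, and*
$$v\cdot(fg)=(v\cdot f)g+f(v\cdot g),\qquad [v,w]\cdot f=v\cdot(w\cdot f)-w\cdot(v\cdot f).$$

**(c)** *$(\Omega,\wedge,d)$ is a differential graded commutative algebra. The operator $\iota_v$ is a derivation of degree $-1$ and is $\mathcal O$-linear in $v$. With $L_v=[\iota_v,d]$,*
$$[\iota_v,\iota_w]=0,\quad [L_v,\iota_w]=\iota_{[v,w]},\quad [L_v,L_w]=L_{[v,w]},\quad [L_v,d]=0 .$$

Parts (a) and (b) say that $TX\to X$, with the identity as anchor, is an abstract Lie algebroid, and that $\mathcal X$ is a Lie–Rinehart algebra over $\mathcal O$. Part (c) says that $(\Omega,\mathcal X)$ is a Cartan calculus.

In [AB26], forms are defined as antisymmetric multilinear maps and then identified with $\operatorname{Hom}_{\mathcal O}(\bigwedge^n\mathcal X,\mathcal O)$. The two descriptions agree when $\mathcal O$ has no 2-torsion. For arbitrary $\mathcal O$, we determine in §6 exactly when (c) also holds for the second one.

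## 3. The Leibniz rule

*Proof of (a).* Consider the additive map
$$K=T\kappa(0_f,-):T_w(TX)\to T_{fw}(TX).$$
By (S3), (S1) and the linearity of $Tv$ and $T0$, we have for any $b\in\mathcal X$
$$
\begin{aligned}
K\big(\tau(Tv(w))\big)&=\tau\big(f\,Tv(w)\big)=\tau\big(Tv(fw)\big),\\
K\big(\ell(w,b)\big)&=\tau\big(f\,T0(w)+f\,\lambda(b)\big)=\ell(fw,fb).
\end{aligned}
$$
Differentiate $fw=\kappa\circ(f,w)$ along $v$, and use (1) and (S2):
$$
\begin{aligned}
T(fw)(v)&=T\kappa\big(Tf(v),Tw(v)\big)\\
&=K\big(Tw(v)\big)+T\kappa\big(Tf(v),0_w\big)\\
&=\tau\big(Tv(fw)\big)+\ell\big(fw,f[v,w]\big)+\ell\big(fw,(v\cdot f)w\big).
\end{aligned}
$$
Since $\ell$ is additive in its second argument, $f[v,w]+(v\cdot f)w$ satisfies the equation (1) that defines $[v,fw]$. ∎

## 4. Functions as vector fields on $X\times R$

*Proof of (b).* Linearity in $v$ holds because $Tf$ and $\eta$ are linear.

Let $\varepsilon=\theta^{-1}(1)$, and define a vector field $e$ on $R$ by $e(r)=T\sigma(0_r,\varepsilon)$. Applying $T$ to the identity $\sigma(0,s)=s$ gives $e(0)=\varepsilon$. On $X\times R$ consider the vector fields
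$$\bar v=v\times 0,\qquad \partial=0\times e .$$
Regard each $f\in\mathcal O$ as a function on $X\times R$ through the first projection. Then $\bar v\cdot f=v\cdot f$, because $T\mathrm{pr}_1\circ\bar v=v\circ\mathrm{pr}_1$.

*The additive map $f\mapsto f\partial$ is injective.* Indeed, the second component of $(f\partial)(x,0)$ is $f(x)\varepsilon$, and $\theta$ sends this to $f(x)$.

Equation (1) on a product is computed componentwise. Hence $[v\times a,w\times b]=[v,w]\times[a,b]$ for vector fields $a,b$ on $R$. In particular,
$$[\bar v,\bar w]=\overline{[v,w]},\qquad [\bar v,\partial]=0 .$$
Part (a), applied to the object $X\times R$, now gives
$$[\bar v,f\partial]=(v\cdot f)\,\partial. \tag{3}$$
The left side is additive in $f$, so by injectivity $v\cdot f$ is too. By (3) and (a),
$$\big(v\cdot(fg)\big)\partial=[\bar v,f(g\partial)]=\big((v\cdot f)g+f(v\cdot g)\big)\partial .$$
By (3) and the Jacobi identity,
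$$\big([v,w]\cdot f\big)\partial=[\bar v,[\bar w,f\partial]]-[\bar w,[\bar v,f\partial]]=\big(v\cdot(w\cdot f)-w\cdot(v\cdot f)\big)\partial .$$
Injectivity allows us to cancel $\partial$ in both equations. ∎

## 5. The Cartan calculus

The rest is algebra.

*Proof of (c).* We first work in the larger groups $C^n\supseteq\Omega^n$ of skew-symmetric multi-additive maps, with $C^n=0$ for $n<0$. By elementary multilinear algebra, the shuffle product makes $C$ a graded commutative algebra with subalgebra $\Omega$, and the $\iota_u$ are anticommuting derivations. On $\Omega$ they are $\mathcal O$-linear in $u$.

Formula (2) defines an operator on $C$. Indeed, exchanging $v_m$ and $v_{m+1}$ turns each term into minus the term whose index set is obtained by exchanging $m$ and $m+1$. Define $L_v$ on $C$ by
$$(L_v\omega)(w_1,\dots,w_n)=v\cdot\omega(w_1,\dots,w_n)-\sum_i\omega(w_1,\dots,[v,w_i],\dots,w_n). \tag{4}$$
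Separating the terms with $i=0$ in (2), and the term with $i=1$ in (4), gives
$$[\iota_u,d]=L_u,\qquad [L_v,\iota_u]=\iota_{[v,u]}. \tag{5}$$
In particular, (4) agrees with the definition of $L_v$ in the Theorem.

*The relations.* A form of positive degree vanishes if all its contractions do. So, by induction on the degree of forms, an additive operator $D$ of degree $k\ge0$ with $[D,\iota_u]=0$ for all $u$ is zero, provided that $k>0$ or $D$ vanishes on $C^0$. We apply this three times, using (5).

1. For $D=[L_v,L_w]-L_{[v,w]}$, the commutator $[D,\iota_u]$ is contraction with $[v,[w,u]]-[w,[v,u]]-[[v,w],u]=0$. Also $D$ vanishes on $C^0$ by (b). Thus $[L_v,L_w]=L_{[v,w]}$.
2. For $D=[L_v,d]$, we get $[D,\iota_u]=[L_v,L_u]-L_{[v,u]}=0$. Thus $[L_v,d]=0$.
3. For $D=d^2$, we get $[D,\iota_u]=[d,L_u]=0$. Thus $d^2=0$.

*The derivation property.* Let $D$ have degree $k$, and suppose that every $[\iota_u,D]$ is a derivation. For $\alpha\in C^p$ and $\beta\in C^q$ put
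$$B(\alpha,\beta)=D(\alpha\wedge\beta)-D\alpha\wedge\beta-(-1)^{kp}\alpha\wedge D\beta .$$
Expanding gives
$$\iota_uB(\alpha,\beta)=(-1)^kB(\iota_u\alpha,\beta)+(-1)^{k+p}B(\alpha,\iota_u\beta).$$
By induction on $p+q$, we get $B=0$ if $k>0$, or if $k=0$ and $B$ vanishes on $C^0\times C^0$. By (5) and (b), this shows first that each $L_v$ is a derivation, and then that $d$ is one.

*The operators preserve $\Omega$.* Let $\omega\in\Omega^n$. Replacing $w_i$ by $fw_i$ in (4) produces two extra terms $\pm(v\cdot f)\,\omega(w_1,\dots,w_n)$, by (a) and (b), and they cancel. So $L_v\omega\in\Omega^n$.

If $n=0$, then $(d\omega)(v)=v\cdot\omega$ is $\mathcal O$-linear by (b). If $n>0$, then $\iota_ud\omega=L_u\omega-d\iota_u\omega$ lies in $\Omega^n$ by induction. So $d\omega$ is $\mathcal O$-linear in its last argument, and by skew-symmetry in all of them. ∎

This completes the proof of the Theorem.

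## 6. Complement: alternating forms

Let $\Omega_{\rm alt}=\operatorname{Hom}_{\mathcal O}(\bigwedge^\bullet\mathcal X,\mathcal O)$. It consists of the forms in $\Omega$ that are killed by every $\iota_v^2$. It is a subalgebra stable under contractions.

**Corollary.** *Part (c) holds for $\Omega_{\rm alt}$ if and only if $\omega([v,v])=0$ for all $v\in\mathcal X$ and $\omega\in\Omega^1$. In particular, it holds if the bracket is alternating or if $\mathcal O$ has no 2-torsion.*

*Proof.* The only question is whether $d$ preserves $\Omega_{\rm alt}$. For $\omega\in\Omega_{\rm alt}$, (5) gives $\iota_v^2\,d\omega=-\iota_{[v,v]}\omega$. By fixing all arguments but one, we see that this vanishes for all such $\omega$ exactly when it vanishes for 1-forms. The last assertion uses $2[v,v]=0$. ∎

The condition can fail, so the Theorem cannot be improved in this respect. The following example also exhibits a vector field that does not commute with itself; Cockett, Cruttwell and Lemay remark that they have no such example [CCL, §2.3]. The idea of encoding a bracket in the flip comes from involution algebroids [BM].

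**Example.** Let $k=\mathbb F_2$. Let $\mathcal P$ be the category of finite-dimensional $k$-vector spaces and maps given by formal polynomials. It has the usual tangent structure and scalar multiplication: $TV=V\times V$, tangent maps are given by formal derivatives, and
$$r(x,a)=(x,ra),\qquad \lambda(x,a)=(x,0,0,a),\qquad \tau(x,a,b,p)=(x,b,a,p).$$
Let $\mathcal N$ be the category of finite-dimensional commutative nonunital $k$-algebras in which all triple products vanish. On $\mathcal N\times\mathcal P$ put
$$T(N,V)=(N,\,N\times TV),\qquad T(\varphi,f)=(\varphi,\,\varphi\times Tf),\qquad R=(0,k).$$
This functor preserves finite products. The second component of $T^n(N,V)$ is $F_n\times T^nV$, where $F_n$ is the fibre of $T^nN$ over $0\in N$.

Let all structure maps be the identity in the first component and the usual maps on $F_n$ and $T^nV$, with one exception. On $F_2$ we set
$$\tau(a,b,p)=(b,a,p+ab).$$

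The axioms not involving $\tau$ hold by the same coordinate formulas as in $\mathcal P$. The new $\tau$ is natural because each $\varphi$ is multiplicative. It is an involution because $ab+ba=0$, and it is linear in $(a,p)$ for fixed $b$. This gives (T2) and (S3). It agrees with the usual flip when $a=0$. Hence $\tau\lambda=\lambda$, the map $\ell$ is unchanged, and (S2) holds.

It remains to check the last two equations of (T4). On $F_3$ we have
$$
\begin{aligned}
T\tau(a,b,p,c,q,s,z)&=(b,\,a,\,p+ab,\,c,\,s,\,q,\,z+qb+as),\\
\tau_T(a,b,p,c,q,s,z)&=(a,\,c,\,q,\,b,\,p,\,s+bc,\,z).
\end{aligned}
$$
Both sides of the braid relation send $(a,b,p,c,q,s,z)$ to
$$(c,\,b,\,s+bc,\,a,\,q+ac,\,p+ab,\,z+pc+as).$$
Also $T\lambda(a,b,p)=(0,0,a,b,0,0,p)$ and $\lambda_T(a,b,p)=(a,0,0,0,0,b,p)$. So both $T\tau\circ\tau_T\circ T\lambda$ and $\lambda_T\circ\tau$ send $(a,b,p)$ to $(b,0,0,0,0,a,p+ab)$. Thus all the axioms hold.

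For $X=(N,0)$ we have $\mathcal O=k$ and $\mathcal X=N$. Here
$$Tw(v)=(w,v,0),\qquad \tau(Tv(w))=(w,v,vw),\qquad \ell(w,u)=(w,0,u),$$
so (1) gives $[v,w]=vw$. Take $N=t\,k[t]/t^3k[t]$, and let $\omega\in\Omega^1$ be the coefficient of $t^2$. Then $[t,t]=t^2\neq0$ and $(d\omega)(t,t)=1$. Hence $d$ does not preserve $\Omega_{\rm alt}$.

## References

- **[AB25]** L. Aintablian, C. Blohmann, *Differentiable groupoid objects and their abstract Lie algebroids*, arXiv:2412.19697.
- **[AB26]** L. Aintablian, C. Blohmann, *Cartan calculus in tangent categories*, arXiv:2607.11169.
- **[Bl]** C. Blohmann, *Cartan calculus of cubical forms in tangent categories*, arXiv:2609.05963.
- **[BM]** M. Burke, B. MacAdam, *Involution algebroids: a generalisation of Lie algebroids for tangent categories*, arXiv:1904.06594.
- **[CC14]** J. R. B. Cockett, G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014), 331–417.
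- **[CC15]** J. R. B. Cockett, G. S. H. Cruttwell, *The Jacobi identity for tangent categories*, Cah. Topol. Géom. Différ. Catég. 56 (2015), 301–316.
- **[CCL]** J. R. B. Cockett, G. S. H. Cruttwell, J.-S. P. Lemay, *Differential equations in a tangent category I: Complete vector fields, flows, and exponentials*, arXiv:1911.12120.
- **[Gr]** J. Grabowski, *Quasi-derivations and QD-algebroids*, arXiv:math/0301234.
- **[He]** J.-C. Herz, *Pseudo-algèbres de Lie*, C. R. Acad. Sci. Paris 236 (1953), 1935–1937 and 2289–2291.
- **[HS]** G. Hochschild, J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953), 591–603.
- **[KM]** Y. Kosmann-Schwarzbach, F. Magri, *Poisson–Nijenhuis structures*, Ann. Inst. H. Poincaré Phys. Théor. 53 (1990), 35–81.
- **[Ri]** G. S. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963), 195–222.
- **[Ro]** J. Rosický, *Abstract tangent functors*, Diagrammes 12 (1984), JR1–JR11.
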